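# A short algebraic proof that the logic of bunched implications is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatos, Jipsen, Knudstorp and Ramanayake (2026) showed that the logic of bunched implications (BI) is undecidable. More generally, they proved undecidability for every class of disjointive distributive residuated lattices containing the complex algebra of finite sets under union, already in the language $\{\land,\lor,\neg,\backslash,/\}$.

We give a short proof of this theorem in the same generality. It takes place inside the given algebra and uses no prime filters or relational frames. A row of tiles is represented by one element, and one inequality produces the next row. The only undecidability result we need is the elementary one for tilings with a prescribed corner tile.

## 1 Introduction

The logic BI of O'Hearn and Pym [11] joins intuitionistic logic with a multiplicative conjunction and its implication, and it underlies the assertion language of separation logic. Its Boolean extension BBI was shown to be undecidable by Kurucz, Németi, Sain and Simon [8], and later independently in [3, 9]. The case of BI was settled only in 2026, by Galatos, Jipsen, Knudstorp and Ramanayake [5], who built on Knudstorp's tiling arguments for modal and relevant logics [6, 7].

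The theorem of [5] covers a whole interval of logics, including BI, its non-commutative version GBI, and BBI. The hard direction of its proof extracts a tiling from an algebra that refutes a certain formula. The algebra is first represented on its prime filters. An infinite staircase is then found in the resulting frame and completed to a grid, and finally four parity labels are propagated through the grid.

We show that these constructions can be dispensed with. To a word $w$ of tiles we attach an element $[w]$ of the algebra. A one-line induction shows that multiplying $[w]$ on the right by a fixed element gives something below the join of the elements $[w']$, where $w'$ ranges over the candidates for the next row. So every row with a nonzero element supports another such row. We keep the outline of the reduction and the countermodel of [5]; Section 4 lists what is borrowed.

Section 2 fixes the definitions and derives the theorem from two lemmas. Section 3 proves the lemmas, and Section 4 compares the argument with earlier ones.

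## 2 Preliminaries and Results

We begin with the algebras, in the terminology of [5].

**Definition 2.1.** A *disjointive distributive residuated lattice* is a bounded distributive lattice with an associative multiplication, two divisions and a unary operation $\neg$, such that
$$ab\le c\iff b\le a\backslash c\iff a\le c/b,\qquad\qquad a\land\neg a=\bot .$$
Such an algebra $\mathbf A$ *refutes* a formula $\varphi$, written $\mathbf A\nvDash\varphi$, if some assignment gives $\varphi$ a value other than $\top$.

By residuation, multiplication is monotone, distributes over finite joins, and satisfies $a\bot=\bot a=\bot$. In particular $\bot\backslash\bot=\top$. In formulas we may therefore treat $\bot$ as an abbreviation of $x\land\neg x$, and $\top$ as an abbreviation of $\bot\backslash\bot$.

A *GBI-algebra* is a Heyting algebra with a residuated monoid operation. It falls under Definition 2.1 with $\neg a:=a\to\bot$. *BI-algebras* are the commutative GBI-algebras, in which both divisions are the multiplicative implication $-\!\ast$. *BBI-algebras* are the Boolean BI-algebras. A sequent $\top\Rightarrow\varphi$ is provable in BI iff no BI-algebra refutes $\varphi$ [12].

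**Definition 2.2.** Let $\mathcal P_\omega(\mathbb N)$ be the set of finite subsets of $\mathbb N$. The BBI-algebra $\mathcal P_\omega(\mathbb N)^+$ consists of all subsets of $\mathcal P_\omega(\mathbb N)$, with the Boolean operations, the unit $\{\varnothing\}$, and
$$PQ=\{X\cup Y\mid X\in P,\ Y\in Q\},\qquad P\backslash Q=Q/P=\{Y\mid X\cup Y\in Q\text{ for all }X\in P\}.$$

Next we state the problem to be reduced.

**Definition 2.3 (Tilings).** A *tile system* $\mathcal W=(T,H,V,o)$ consists of a finite set $T$, relations $H,V\subseteq T^2$ and a corner tile $o\in T$. A *tiling* is a map $\tau:\mathbb N^2\to T$ with $\tau(0,0)=o$ such that, for all $m,n$,
$$\tau(m,n)\mathrel H\tau(m+1,n)\qquad\text{and}\qquad\tau(m,n)\mathrel V\tau(m,n+1).$$

**Theorem 2.4 (Wang [13]; see [2, §3.1]).** *It is undecidable whether a tile system has a tiling.*

This is the origin-constrained tiling problem, in which successive rows directly simulate a Turing machine. The theorem also follows from Berger's deeper result [1], used in [5], by trying each tile as the corner.

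Call a tile system *clocked* if there is a map $c:T\to\mathbb Z/3\mathbb Z$ with $c(t)=c(s)+1$ whenever $s\mathrel Ht$ or $s\mathrel Vt$. Theorem 2.4 holds for clocked systems. Indeed, replace $T$ by $T\times\mathbb Z/3\mathbb Z$ and $o$ by $(o,0)$, and relate $(s,i)$ to $(t,i+1)$ as $s$ was related to $t$. A tiling for the new system projects to one for the old, and a tiling $\tau$ for the old system lifts to $(\tau(m,n),\,m+n \bmod 3)$.

**From now on all tile systems are clocked.** Then $H$ and $V$ are irreflexive. Writing $\bar H$ and $\bar V$ for their reflexive closures, we also have
$$s\mathrel Ht\mathrel Vt'\quad\text{and}\quad s\mathrel{\bar V}s'\mathrel{\bar H}t'\qquad\text{imply}\qquad s\mathrel Vs'\mathrel Ht'. \tag{1}$$
This is because the first path advances the clock by $2$, while each step of the second advances it by $0$ or $1$. So both steps advance it.

In Section 3 we compute from $\mathcal W$ a formula $\phi_{\mathcal W}$ in the language $\{\land,\lor,\neg,\backslash,/\}$ and prove the following.

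**Lemma 2.5.** *If some disjointive distributive residuated lattice refutes $\phi_{\mathcal W}$, then $\mathcal W$ has a tiling.*

**Lemma 2.6.** *If $\mathcal W$ has a tiling, then $\mathcal P_\omega(\mathbb N)^+$ refutes $\phi_{\mathcal W}$.*

Together they give the main theorem of [5].

**Theorem 2.7.** *Let $\mathcal K$ be any class of disjointive distributive residuated lattices with $\mathcal P_\omega(\mathbb N)^+\in\mathcal K$. Then the equational theory of $\mathcal K$ is undecidable, already for equations $\varphi=\top$ with $\varphi$ in the language $\{\land,\lor,\neg,\backslash,/\}$.*

*Proof.* By the two lemmas, $\phi_{\mathcal W}=\top$ fails in $\mathcal K$ iff $\mathcal W$ has a tiling. Apply Theorem 2.4. ∎

**Corollary 2.8.** *BI and BBI are undecidable in the language $\{\land,\lor,\neg,-\!\ast\}$. GBI and the variety of disjointive distributive residuated lattices, with or without a unit, are undecidable in the language $\{\land,\lor,\neg,\backslash,/\}$.*

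*Proof.* Each of the corresponding classes of algebras contains $\mathcal P_\omega(\mathbb N)^+$. ∎

## 3 Tiling proofs

We use a letter $p_t$ for each tile $t$, and two further letters $x,y$. Multiplying by $x$ on the left will be a horizontal step, and multiplying by $y$ on the right a vertical step. Since union is idempotent, a step in $\mathcal P_\omega(\mathbb N)^+$ may stay where it is. For this reason the formulas refer to $\bar H$ and $\bar V$.

**Definition 3.1 (Tiling formulas).** For $s\in T$, let
$$\alpha_s:=p_s\ \land\ \neg(x\backslash p_s)\ \land\ \neg(p_s/y)\ \land\bigwedge_{t:\,(s,t)\notin\bar H}x\backslash(\neg p_t)\ \land\bigwedge_{t:\,(s,t)\notin\bar V}(\neg p_t)/y .$$
Write $\Box\psi:=\psi\land(\top\backslash\psi)\land(\psi/\top)\land((\top\backslash\psi)/\top)$, and put
$$\gamma:=\Box\bigvee_{s\in T}\alpha_s,\qquad\qquad\phi_{\mathcal W}:=(\gamma\land\alpha_o)\backslash\bot .$$

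Informally, $\alpha_s$ says that the current tile is $s$, that in each direction some step leaves $s$, and that no step leads to a forbidden tile.

In any of our algebras, $b\le\Box a$ holds iff all of $b,\ \top b,\ b\top,\ \top b\top$ are below $a$. This condition passes from $b$ to $\top b$ and to $b\top$, because $\top\top\le\top$. Hence
$$\top(\Box a)\le\Box a\qquad\text{and}\qquad(\Box a)\top\le\Box a. \tag{2}$$

**Proof of Lemma 2.5.** Fix an assignment with $\phi_{\mathcal W}\ne\top$, and identify formulas with their values. Put $e_t:=\gamma\land\alpha_t$. Then $e_o\ne\bot$, since $\bot\backslash\bot=\top$. We need three facts, for all $s,t\in T$.

- **(A)** Both $xe_s$ and $e_sy$ are below $\bigvee_{t\in T}e_t$.
- **(B)** $xe_s\land e_t=\bot$ unless $s\mathrel{\bar H}t$, and $e_sy\land e_t=\bot$ unless $s\mathrel{\bar V}t$.
- **(C)** If $\bot\ne a\le e_s$, then $xa\not\le e_s$ and $ay\not\le e_s$.

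For (A), both elements are below $\gamma$ by (2), and $\gamma=\bigvee_te_t$ by distributivity. For (B), if $(s,t)\notin\bar H$ then $xe_s\le\neg p_t$, while $e_t\le p_t$. For (C), if $xa\le e_s$ then $xa\le p_s$, so $a\le(x\backslash p_s)\land\neg(x\backslash p_s)=\bot$. The statements about $y$ are symmetric.

For nonempty words over $T$, define
$$[t]:=e_t,\qquad\qquad[wt]:=x[w]\land e_t,$$
and call $w$ *live* if $[w]\ne\bot$. If $w$ ends in $s$, then $[w]\le e_s$. Nonempty prefixes of live words are live, since $x\bot=\bot$. So (B) gives:
$$\text{if }t_0\cdots t_n\text{ is live, then }t_i\mathrel{\bar H}t_{i+1}\text{ for all }i<n. \tag{3}$$

Extend $V$ and $\bar V$ letter by letter to words of equal length. The key inequality is
$$[w]\,y\ \le\ \bigvee_{w\bar Vw'}[w']. \tag{4}$$
For a single letter, it follows from (A), (B) and distributivity. The induction step uses associativity and distributivity:
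$$[wt]\,y\ \le\ x([w]y)\land e_ty\ \le\ \Big(\bigvee_{w\bar Vw'}x[w']\Big)\land\Big(\bigvee_{t\bar Vt'}e_{t'}\Big)\ =\bigvee_{w\bar Vw',\ t\bar Vt'}[w't'].$$

A *row* is a word whose consecutive letters are related by $H$. Let $w=t_0\cdots t_n$ be a live row. We extend it in both directions.

*There is a live row $wt$.* By (A) and distributivity, $x[w]=\bigvee_t[wt]$. By (C), this join is not below $e_{t_n}$, so some $[wt]$ is not below $e_{t_n}$. Then $wt$ is live and $t\ne t_n$. By (3), $t_n\mathrel Ht$.

*There is a live row $w'$ with $w\mathrel Vw'$.* By (C) and (4), there is a word $w'=t'_0\cdots t'_n$ with $w\mathrel{\bar V}w'$ and $[w']\not\le e_{t_n}$. Then $w'$ is live and $t'_n\ne t_n$, so $t_n\mathrel Vt'_n$. Suppose that $i<n$ and $t_{i+1}\mathrel Vt'_{i+1}$. Using (3) for $w'$, we have
$$t_i\mathrel Ht_{i+1}\mathrel Vt'_{i+1}\qquad\text{and}\qquad t_i\mathrel{\bar V}t'_i\mathrel{\bar H}t'_{i+1},$$
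so $t_i\mathrel Vt'_i\mathrel Ht'_{i+1}$ by (1). By downward induction on $i$, the word $w'$ is a row and $w\mathrel Vw'$.

Now start from the live row $o$. Extend it $n$ times to the right, and then stack $n$ rows above it. This tiles the square $\{0,\dots,n\}^2$ with $o$ in the corner. Under restriction, the tilings of these squares form an infinite, finitely branching tree. By Kőnig's lemma it has an infinite branch, whose union is a tiling of $\mathbb N^2$. ∎

**Proof of Lemma 2.6.** Let $\tau$ be a tiling. Label a finite set $X\subseteq\mathbb N$ by the tile $\ell(X):=\tau(m,n)$, where $X$ has $m$ even and $n$ odd elements. Assign
$$x:=\{\{k\}\mid k\text{ even}\},\qquad y:=\{\{k\}\mid k\text{ odd}\},\qquad p_t:=\{X\mid\ell(X)=t\}.$$

Let $\ell(X)=s$ and let $k$ be even. If $k\in X$, then $\ell(X\cup\{k\})=s$. If $k\notin X$, then $\ell(X\cup\{k\})$ is an $H$-successor of $s$, and so differs from $s$. Hence $X\in x\backslash(\neg p_t)$ whenever $(s,t)\notin\bar H$. Since $X$ omits some even number, we also have $X\notin x\backslash p_s$. The same argument applies to odd $k$, with $y$ and $V$. Therefore $X\in\alpha_s$.

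Thus $\bigvee_s\alpha_s=\top$, and so $\gamma=\top$. As $\ell(\varnothing)=o$, the set $\varnothing$ belongs to $\gamma\land\alpha_o$. Since $\varnothing\cup\varnothing\notin\bot$, it does not belong to $\phi_{\mathcal W}$. ∎

This completes the proof of Theorem 2.7.

## 4 Comparison with earlier proofs

Several ideas come from [5]: the use of left and right multiplication as the two directions of the grid, the negated divisions that force a step, and the valuation that counts even and odd elements. The operator $\Box$ is their device for propagating a formula, with $\top$ in place of an auxiliary letter. Passing through finite regions and Kőnig's lemma is also the route taken in [7]. Labelling a grid by residues to recognize proper steps is a familiar technique in modal logic; see the chessboard labelling in [4] and the coordinates modulo three in [10].

The contribution here is the encoding of rows by the elements $[w]$, together with inequality (4) and the single clock. These replace the main steps of [5] as follows.

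| In [5] | Here |
|---|---|
| Prime filter frame, its associativity, and the truth lemma | Not needed |
| Staircase induction with four cases, then grid completion on both sides | Inequality (4) and the two row extensions |
| Four parity formulas, propagated in four cases | One formula scheme and implication (1) |
| Berger's theorem | The origin-constrained tiling problem |

The appendix of [5] gives a second proof for BI and GBI, using counter machines and residuated frames. It relies on $\to$ and the unit, so it does not yield Theorem 2.7. On the other hand, it avoids $\neg$ and $\bot$. Our lemmas give that refinement too.

**Remark 4.1.** Take a new letter $q$ and let $z:=\Box q$, writing $\top$ as $q\to q$. Obtain $\phi'_{\mathcal W}$ from $\phi_{\mathcal W}$ by replacing each letter $p$ with $p\lor z$ and each $\neg\psi$ with $\psi\to z$.

Fix an assignment in a GBI-algebra. By (2), $az\le z$ and $za\le z$ for all $a$, so the interval $[z,\top]$ is closed under both divisions. With product $ab\lor z$ and negation $a\to z$, this interval is a disjointive distributive residuated lattice. The value of $\phi'_{\mathcal W}$ is a value of $\phi_{\mathcal W}$ in it, so Lemma 2.5 holds for $\phi'_{\mathcal W}$ over GBI-algebras. Lemma 2.6 also holds for $\phi'_{\mathcal W}$, by taking $q=\bot$. Hence every class of GBI-algebras containing $\mathcal P_\omega(\mathbb N)^+$ is undecidable in the language $\{\land,\lor,\to,\backslash,/\}$.

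## References

1. R. Berger. The undecidability of the domino problem. *Memoirs of the AMS* 66, 1966.
2. E. Börger, E. Grädel and Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
3. J. Brotherston and M. Kanovich. Undecidability of propositional separation logic and its neighbours. *Journal of the ACM* 61(2), 2014.
4. D. Gabelaia, A. Kurucz, F. Wolter and M. Zakharyaschev. Products of 'transitive' modal logics. *Journal of Symbolic Logic* 70, 2005.
5. N. Galatos, P. Jipsen, S. B. Knudstorp and R. Ramanayake. The logic of bunched implications is undecidable. *LICS 2026*, LIPIcs, article 46. arXiv:2603.01595.
6. S. B. Knudstorp. Diamonds and dominoes: impossibility results for associative modal logics. arXiv:2506.16366, 2025.
7. S. B. Knudstorp. Undecidability in relevant logic. arXiv:2605.29880, 2026.
8. Á. Kurucz, I. Németi, I. Sain and A. Simon. Decidable and undecidable logics with a binary modality. *Journal of Logic, Language and Information* 4, 1995.
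9. D. Larchey-Wendling and D. Galmiche. The undecidability of Boolean BI through phase semantics. *LICS 2010*.
10. J. Michaliszyn. Decidability of elementary modal logics is undecidable. arXiv:2611.11199, 2026.
11. P. W. O'Hearn and D. J. Pym. The logic of bunched implications. *Bulletin of Symbolic Logic* 5, 1999.
12. D. J. Pym, P. W. O'Hearn and H. Yang. Possible worlds and resources: the semantics of BI. *Theoretical Computer Science* 315, 2004.
13. H. Wang. Dominoes and the AEA case of the decision problem. In *Proceedings of the Symposium on Mathematical Theory of Automata*, Polytechnic Press, 1963.
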